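\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Proj}{\operatorname{Proj}}

\title{Quasi-projective moduli of polarized dlt good minimal models}
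\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove logarithmic versions of the separatedness theorem of Matsusaka--Mumford and the quasi-projectivity theorem of Viehweg. Consider projective dlt pairs $(X,D)$ with $D$ reduced and $K_X+D$ semiample, together with an ample line bundle. We show that every reduced moduli stack of finite type of such objects has a quasi-projective coarse moduli space, in every dimension and every log Kodaira dimension. This applies to simple normal crossing pairs with fixed Hilbert polynomials, and in particular to log Calabi--Yau pairs. No normalization is needed.

These pairs may have infinite automorphism groups, and their CM line bundle is not ample. We attach to each of them a stable pair birational to a power of $X$. The construction works in families because of an extension theorem for sections with prescribed vanishing along log canonical places.
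\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We work over $\C$.

\subsection{Background}
Two theorems underlie the moduli theory of polarized manifolds with semiample canonical divisor. By Matsusaka--Mumford \cite{MM}, limits in families are unique, so there is a separated moduli space. By Viehweg \cite{Vie}, this space is quasi-projective, even if canonical singularities are allowed. The second property is not a formal consequence of the first \cite{Ko06}.

Viehweg's theorem has recently been carried over to klt varieties, up to normalization. In Kodaira dimension one, Hattori \cite{Hat} proved that the seminormalization of the moduli space of \cite{HH} is quasi-projective and that the CM line bundle is ample on its normalization, under a condition on the general fiber of the Iitaka fibration. Jiang \cite{Jiang} then proved that the normalization is quasi-projective in every Kodaira dimension.

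The classification of open varieties leads instead to pairs $(X,D)$ with $D$ reduced, and the minimal model program turns these into dlt pairs. Log Calabi--Yau pairs are the basic examples. Here the tools of the klt theory fail. Automorphism groups can be infinite. The central fiber of a family is no longer the only vertical log canonical place, so the usual proof of separatedness breaks down. The log canonical threshold of the polarization, on which Viehweg's positivity theorems depend, is zero. Finally, the CM line bundle can have degree zero on a complete non-isotrivial family (Example \ref{ex--cm}).

\subsection{Main result}
We show that both theorems nevertheless hold. For smooth pairs the statement is as follows.

\begin{thm}\label{thm--snc}
Fix polynomials $h,h_1,\dots,h_k$. Consider triples $(X,D,L)$, where $X$ is a smooth projective variety, $D=D_1+\dots+D_k$ is a simple normal crossing divisor with irreducible components $D_i$, the divisor $K_X+D$ is semiample, and $L$ is an ample line bundle for which $X$ and $D_i$ have Hilbert polynomials $h$ and $h_i$.

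The reduced moduli stack of these triples has a coarse moduli space, and this space is a quasi-projective scheme.
\end{thm}

\subsection{Main result in a precise form}
Let $\mathfrak{Dlt}$ be the stack of polarized dlt pairs with reduced boundary and labelled boundary components (Definition \ref{de--family}). Such a pair is a \emph{good minimal model} if $K_X+D$ is semiample. Let $\Aut(X,D,[L])\subset\Aut(X)$ be the group preserving each $D_i$ and the isomorphism class of $L$.

\begin{thm}\label{thm--main}
Let $\cM\subset\mathfrak{Dlt}$ be a reduced algebraic substack of finite type whose points are good minimal models. Then the following hold.
\begin{enumerate}
\item The groups $\Aut^0(X,D,[L])$ are tori, and their dimension is locally constant on $\cM$.
\item $\cM$ has a separated coarse moduli space $M$, whose points are the isomorphism classes of triples $(X,D,L)$.
\item $M$ is a quasi-projective scheme.
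\end{enumerate}
\end{thm}

The hypotheses are sharp in two respects. Separatedness fails for simple normal crossing pairs of log Kodaira dimension zero if $K_X+D$ is not nef (Example \ref{ex--nonnef}), in contrast with the case $D=0$. A coarse moduli space need not exist if dlt is weakened to lc (Example \ref{ex--lc}).

Our subject is the case $D\neq0$. As a by-product, the case $D=0$ shows that the spaces of klt good minimal models in \cite{Hat,Jiang} are quasi-projective with their reduced structures, with no (semi)normalization and no condition on general fibers.

\begin{rem}
We do not treat nilpotent structures on $\cM$ or fractional boundary coefficients. In Theorem \ref{thm--main} boundedness is a hypothesis, while in Theorem \ref{thm--snc} it follows from Matsusaka's big theorem.
\end{rem}

\subsection{Technical core of this paper}
Theorem \ref{thm--main} comes from a map to the KSBA moduli space of stable pairs.

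\begin{thm}\label{thm--core}
In Theorem \ref{thm--main}, suppose that $\cM$ is connected. There are a finite \'etale Galois cover $\cM'\to\cM$, a torsor $\cM^\sharp\to\cM'$ under a torus, and an integer $q$ with the following properties.
\begin{enumerate}
\item $\cM^\sharp$ is a separated Deligne--Mumford stack, and its coarse moduli space $M'$ is also a coarse moduli space of $\cM'$.
\item $\cM^\sharp$ carries a stable family whose fiber over $(X,D,L)$ is birational to $X^q$.
\item The induced morphism $M'\to M^{\mathrm{KSBA}}$ is quasi-finite. In particular, the CM line bundle of this stable family is ample on $M'$.
\end{enumerate}
\end{thm}

A polarization has no preferred member on $X$. On $X^q$, however, the determinants $\det(\sigma_i(x_j))$ of bases of sections define divisors that involve no choices. We add up several such divisors to get an ample divisor $\Gamma$. In general $\Gamma$ contains strata of the boundary, so no multiple of it can be added to the boundary without losing log canonicity. One has to blow up strata and remove the toroidal part of $\Gamma$. This raises two problems.

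First, the Newton polyhedra of $\Gamma$ along the strata might jump in families. We show that they do not, along all strata that dominate the base of the Iitaka fibration. The key is Theorem \ref{thm--ext}: sections of $L+N(K_X+D)$ with prescribed vanishing along log canonical places extend in every dlt family, once $N$ exceeds an explicit linear bound. The same theorem shows that torus actions deform.

Second, what remains of $\Gamma$ might not be big, or might forget $X$. We choose the components of $\Gamma$ so that their equations satisfy many linear relations. These relations force the complement to be of log general type, and they allow us to reconstruct $(X,D,L)$.

\subsection{Related works}
The use of determinant divisors on fiber products goes back to Viehweg \cite{Vie}. They also define Berman's Gibbs stability; see \cite{Fujita}. Our proof of the extension theorem follows the approach to log plurigenera through the minimal model program of de Fernex--Hacon \cite{dFH} and Hacon--M\textsuperscript{c}Kernan--Xu \cite{HMX13}. For log smooth families, statements of this kind follow from \cite[Theorem 1.8]{HMX13}. The additional point here is that a crepant program keeps all boundary coefficients integral, which lets us allow arbitrary dlt fibers. On a fixed log Calabi--Yau pair, Blum--Liu \cite{BL} showed that the filtrations defined by log canonical places can be simultaneously diagonalized. We study how these filtrations vary, and do not use their result.

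Moduli of Looijenga pairs were described by Gross--Hacking--Keel \cite{GHK} using periods. More generally, \cite{BBT} gives quasi-projectivity when a separated moduli space with a quasi-finite mixed period map is available. If an ample \emph{divisor} is part of the data, moduli are studied in \cite{KX,Bir22,ABB}. Functorially chosen divisors are used in \cite{FDR} to compactify a given separated moduli space.

\subsection{Structure of the paper}
Section \ref{sec--pre} collects facts on dlt families. Section \ref{sec--ext} proves the extension theorem, and Section \ref{sec--const} applies it to tori and determinants. We construct the stable family in Section \ref{sec--stable} and prove the main theorems in Section \ref{sec--proof}. Section \ref{sec--ex} contains the examples.

\section{Preliminaries}\label{sec--pre}

\subsection*{Notations and conventions}
\begin{enumerate}
\item We follow \cite{KM,Ko13} for birational geometry and \cite{Ko23} for families of pairs. Base schemes are of finite type over $\C$, and their points are closed, unless stated otherwise.
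\item For a valuation $w$ and a section $\sigma$ of a line bundle, $w(\sigma)$ is computed in a trivialization at the center of $w$.
\item A \emph{coarse moduli space} of a stack is a morphism to an algebraic space which is universal among such morphisms and is bijective on isomorphism classes of $\C$-points.
\end{enumerate}

\subsection{Dlt pairs and cone complexes}
Let $(X,D=D_1+\dots+D_k)$ be a dlt pair with reduced boundary. That is, it is lc, and it is snc at the generic point of every lc center. The \emph{strata} are the irreducible components of the intersections $D_J=\bigcap_{i\in J}D_i$, including $D_\emptyset=X$. Those other than $X$ are exactly the lc centers. The components of $D_J$ are disjoint and have codimension $|J|$; see \cite[Section 4.2]{Ko13}.

Attach the cone $\mathbb{R}_{\ge0}^J$ to each component of $D_J$. These cones glue to the \emph{cone complex} $\Sigma$. An integral point $w\in\Sigma$ defines a monomial valuation in the local equations of the $D_i$, and $w(D)$ is the sum of its coordinates. The primitive integral points are exactly the lc places.

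A subdivision of $\Sigma$ is \emph{admissible} if it comes from a sequence of blow-ups of strata over the snc locus. Every rational subdivision is refined by an admissible one \cite{DP}, and barycentric subdivisions are admissible.

A product of dlt pairs is dlt, and its cone complex is the product of the cone complexes. To see this, take the product of log resolutions that are isomorphisms over the snc loci.

\subsection{Dlt families}
\begin{de}\label{de--family}
A \emph{dlt family} $(X,D,L)\to S$ over a reduced scheme consists of a flat projective morphism $f\colon X\to S$ of relative dimension $n\ge1$, relative Mumford divisors $D_1,\dots,D_k$ with sum $D$, and an $f$-ample line bundle $L$. We require that $K_{X/S}+D$ is $\Q$-Cartier. On every geometric fiber we require that $X_s$ is a normal variety, the $D_{i,s}$ are distinct prime divisors, and $(X_s,D_s)$ is dlt.
\end{de}

Over arbitrary bases one uses the locally stable families of \cite[Chapter 8]{Ko23}. This defines the stack $\mathfrak{Dlt}$, whose diagonal is affine because its objects are polarized. Our arguments only involve reduced bases. Isomorphisms include an isomorphism of the line bundles. Regarding $L$ instead as a section of $\mathbf{Pic}_{X/S}$, as in \cite{Hat}, changes the stack by a $\Gm$-gerbe and does not affect coarse moduli spaces.

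Let $X^\circ\subset X$ be the open set where $f$ is smooth and $D$ is relatively snc. Over a reduced base, relative Mumford divisors are Cartier on the smooth locus of $f$ \cite[Section 7.1]{Ko23}. So $X^\circ_s$ is the snc locus of $(X_s,D_s)$. It meets every stratum, and its complement has codimension at least two.

\begin{lem}\label{lem--complex}
For every $J$, the components of the fibers of $D_J$ form a finite \'etale cover of $S$.
\end{lem}

\begin{proof}
We may pass to the strict henselization at a point $s$. Let $Z$ be a connected component of $D_J$. By properness $Z_s$ is connected, so it is a single stratum. The open set $Z\cap X^\circ$ is smooth over $S$ and dense in every fiber. In particular, $Z\to S$ is surjective. Suppose that some geometric fiber has two components. After a base change to a discrete valuation ring centered at $s$, both are defined over the fraction field. For dimension reasons their closures contain the generic point of $Z_s$. This contradicts smoothness at that point.
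\end{proof}

Thus the cone complexes of the fibers are \'etale locally constant. A \emph{marking} identifies them with a fixed complex $\Sigma$, compatibly with the labels. Over a connected base, the markings form a torsor under a finite group. For a marked family, an admissible subdivision defines a sequence of blow-ups $W^\circ\to X^\circ$ which commutes with base change, and $W^\circ$ is smooth over $S$. We write $E$ for the boundary divisors of $W^\circ$ and $w_E$ for the corresponding primitive vectors.

\begin{lem}\label{lem--model}
Let $(X,D,L)\to S$ be a marked dlt family over a smooth affine variety. There is $\delta_0>0$ such that, for every admissible subdivision, $W^\circ\to X^\circ$ extends to a projective birational morphism $\pi\colon W\to X$ with the following properties.
\begin{enumerate}
\item $W$ is $\Q$-factorial and every $\pi$-exceptional divisor meets $W^\circ$. With $D_W=\sum E$, the pair $(W,D_W)$ is dlt and $K_W+D_W=\pi^*(K_X+D)$.
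\item With $G=\sum w_E(D)E$, the divisor $\pi^*L+\delta G$ is semiample and big over $S$ for rational $0<\delta\le\delta_0$.
\item If $S$ is a curve and $0\in S$, then $(W,D_W+W_0)$ is dlt, $W_0$ is a normal variety, and $E_0:=E|_{W_0}$ is a prime divisor with valuation $w_E$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s\in S$ and let $\Lambda$ be an snc divisor on $S$. Choose a Cartier divisor $\Pi\supset X\setminus X^\circ$ containing no stratum of $X_s$. Then $(X_s,D_s+t\Pi_s)$ is lc for small $t>0$. By inversion of adjunction \cite[Theorem 4.54]{Ko23}, the pair $(X,D+t\Pi+f^*\Lambda)$ is lc near $X_s$. Hence every lc center of $(X,D+f^*\Lambda)$ meets $X^\circ$, and this pair is dlt.

In particular $X$ is of klt type, so the small modification $X'=\Proj_X\bigoplus_m\cO_X(mD)$ exists by \cite{BCHM}. It is an isomorphism over $X^\circ$. The strict transform $D'$ is ample over $X$, so $L+\delta D'$ is ample over $S$ for $0<\delta\le\delta_0$, with $\delta_0$ small.

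Take a log resolution of $X'$ which agrees with $W^\circ$ over $X^\circ$. Give it the reduced boundary formed by the strict transform of $D$ and all exceptional divisors. Its log canonical divisor is equivalent over $X'$ to an effective exceptional divisor, whose components are the divisors lying over $X\setminus X^\circ$. A minimal model program over $X'$ contracts exactly these and terminates \cite[Theorem 3.4]{Bir12}. It does not change $W^\circ$. Let $W$ be the result. It is crepant over $X$, and $G$ is the pullback of $D'$. This gives (1) and (2).

In (3), the pair $(W,D_W+W_0)$ is crepant to $(X,D+X_0)$, so all its lc centers meet $W^\circ$. This includes the components of $W_0$ and of $E\cap W_0$, and the assertions follow.
\end{proof}

\subsection{KSBA moduli}
A \emph{stable family} over a reduced scheme is a flat projective family $(Y,\Theta)\to S$ with slc fibers, such that a multiple $m\Theta$ is a relative Mumford divisor and $K_{Y/S}+\Theta$ is $\Q$-Cartier and relatively ample.

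\begin{thm}[{\cite{Ko23,Fujino,KP,PX}}]\label{thm--ksba}
Fix $m$ and the dimension and volume of the fibers. Stable families with these invariants have a projective coarse moduli space $M^{\mathrm{KSBA}}$, on which the CM line bundle is ample. An isomorphism between two stable families over a punctured smooth curve extends over the puncture.
\end{thm}

\section{Extension of sections with prescribed vanishing}\label{sec--ext}

A \emph{condition} is a pair $(w,b)$, where $w\in\Sigma$ is primitive and $b\in\Z_{\ge0}$. Let $\beta=\{(w_j,b_j)\}$ be a finite list of conditions and let $V$ be a space of sections of a line bundle. We put
\[
V(\beta)=\{\sigma\in V\mid w_j(\sigma)\ge b_j\text{ for all }j\},\qquad |\beta|=\max_j b_j,
\]
with $|\emptyset|=0$.

\begin{thm}\label{thm--ext}
Let $f\colon(X,D,L)\to S$ be a marked dlt family of relative dimension $n$ over a reduced scheme. Suppose that $I(K_{X/S}+D)$ is Cartier and $f$-nef for some $I\in\Z_{>0}$. Let $N$ be a multiple of $I$ such that
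\[
N\ge(2n+3)\,I\,(|\beta|+1),
\]
and put $L'=L+N(K_{X/S}+D)$. Then the spaces $H^0(X_s,L'_s)(\beta)$ are the fibers of a subbundle of $f_*L'$.
\end{thm}

By Kodaira vanishing for lc pairs, $f_*L'$ is locally free and commutes with base change. The main point is the following case.

\begin{prop}\label{prop--ext}
In Theorem \ref{thm--ext}, let $S$ be a smooth affine curve and $0\in S$. After shrinking $S$, every $\sigma\in H^0(X_0,L'_0)(\beta)$ extends to an element of $H^0(X,L')(\beta)$.
\end{prop}

\begin{proof}
We may assume that $\sigma\ne0$ and $K_S\sim0$. Put $\mu=|\beta|+1$ and $\lambda=N/\mu-1$. Then $\lambda\ge2(n+1)I$.

\smallskip
\emph{Step 1. An adjoint divisor adapted to $\sigma$.}
Fix a rational number $0<\delta\le\min\{1,\delta_0\}$ with $\delta w_j(D)\le1$ for all $j$. There are finitely many primitive $w$ with $\delta w(D)\le\mu$, and they include the $w_j$. Choose an admissible subdivision in which all of them span rays, and take $\pi\colon W\to X$ as in Lemma \ref{lem--model}. Define
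\[
c_E=\min\{w_E(\sigma),\ \mu-\delta w_E(D)\},\qquad
\theta_E=\frac{c_E+\delta w_E(D)}{\mu}\in(0,1],
\]
and put $C=\sum c_EE$ and $B=\sum\theta_EE$. We have
\begin{equation}\label{eq--c}
c_E\ge0\ \text{ if $E$ is not $\pi$-exceptional},\qquad c_E\ge b_j\ \text{ if }w_E=w_j.
\end{equation}
The divisor $A=\frac1\mu(\pi^*L+\delta G)$ is semiample and big over $S$. So is $A+t(K_W+D_W)$ for rational $t\ge0$, being the pullback of a relatively ample divisor on the variety $X'$ in the proof of Lemma \ref{lem--model}. Set
\begin{equation}\label{eq--H}
H=\tfrac1\mu(\pi^*L'-C)\sim_\Q K_W+(D_W-B)+A+\lambda(K_W+D_W).
\end{equation}
The pair $(W,W_0+D_W-B)$ is plt. The divisor
\[
Q=\tfrac1\mu\bigl(\dv_{W_0}(\sigma)-C|_{W_0}\bigr)\sim_\Q H|_{W_0}
\]
is effective, and it does not contain $E_0$ if $\theta_E<1$.

\smallskip
\emph{Step 2. A crepant minimal model program.}
By \eqref{eq--H}, $H$ is the log canonical divisor of a klt pair whose boundary is big over $S$. Run an $H$-MMP with scaling over $S$. It terminates by \cite{BCHM}.

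Every step is $(K_W+D_W)$-trivial. Indeed, since $K_W+D_W$ is nef, an $H$-negative extremal ray is negative for the klt divisor $K_W+D_W-B+A$. By \cite{Kaw}, it is spanned by a curve $\ell$ on which that divisor has degree at least $-2(n+1)$. If $(K_W+D_W)\cdot\ell>0$, then $H\cdot\ell\ge-2(n+1)+\lambda/I\ge0$, a contradiction. By the cone theorem, $I(K_W+D_W)$ stays Cartier and nef after the step, so the argument repeats.

Let $W'$ be any model in this program, and denote strict transforms by primes. The fiber $W_0$ is numerically trivial over $S$. So it is not contracted, and the program is also an MMP for a plt pair with reduced part $W_0$. Hence $W'_0$ is a normal variety. It is Cartier, so $W'$ is regular at the codimension one points of $W'_0$. The pair $(W',D_{W'}+W'_0)$ is crepant to $(X,D+X_0)$. By adjunction, every prime divisor $P\subset W'_0$ therefore satisfies
\begin{equation}\label{eq--01}
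\ord_P(D_{W'}|_{W'_0})\in\{0,1\},
\end{equation}
and the value is $1$ only if $P$ is an lc place of $(X_0,D_0)$.

\smallskip
\emph{Step 3. The section $\sigma$ survives.}
Take a common log resolution $g\colon\widetilde W\to W$, $h\colon\widetilde W\to W'$. Let $T$ be the strict transform of $W_0$, and let $g_T,h_T$ be the restrictions of $g,h$ to $T$. We have
\[
g^*H=h^*H'+\Xi,
\]
where $\Xi\ge0$ is $h$-exceptional. Define $Q'\sim_\Q H'|_{W'_0}$ by $g_T^*Q=h_T^*Q'+\Xi|_T$. We prove the following by induction on the number of steps.
\begin{itemize}
\item[(a)] If $\theta_E<1$, then $W\dashrightarrow W'$ is an isomorphism at the generic point of $E_0$.
\item[(b)] $\Xi|_T$ is exceptional over $W'_0$. Consequently $Q'=(h_T)_*g_T^*Q$ is effective.
\end{itemize}

Assume (a), and let $P\subset W'_0$ be a prime divisor. By \eqref{eq--H}, we can write $H\sim_\Q A_1-B$, where $A_1\ge0$ does not contain the center of $P$ on $W_0$. The divisor $\Xi$ can be computed from this representative. Since $A_1'\ge0$, we get
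\begin{equation}\label{eq--ineq}
0\le\ord_P(\Xi|_T)\le\ord_P(B'|_{W'_0})-\ord_P(B|_{W_0}).
\end{equation}
Note that $B'\le D_{W'}$. If the value in \eqref{eq--01} is $0$, the right side of \eqref{eq--ineq} is at most $0$. Otherwise $\ord_P$ is a primitive point $w\in\Sigma$, and the first term on the right is at most $1$. There are three cases.
\begin{itemize}
\item If $w=w_E$ and $\theta_E<1$, then $\ord_P(\Xi|_T)=0$ by (a).
\item If $w=w_E$ and $\theta_E=1$, then $\ord_P(B|_{W_0})=1$.
\item If $w$ spans no ray of the subdivision, then $\delta w(D)>\mu$. Write $w=\sum n_Ew_E$ in a cone containing it, with $n_E\in\Z_{\ge0}$. Then
\[
\ord_P(B|_{W_0})=\sum n_E\theta_E\ge\sum n_E\min\Bigl\{1,\frac{\delta w_E(D)}\mu\Bigr\}\ge\min\Bigl\{1,\frac{\delta w(D)}\mu\Bigr\}=1.
\]
\end{itemize}
Thus $\ord_P(\Xi|_T)=0$ in all cases, which proves (b).

Now assume (a) and (b) for $W'$. The exceptional locus of the next contraction meets $W'_0$ in a union of $H'$-negative curves. So this intersection lies in $\Supp Q'$. In particular, the contraction is birational. If $\theta_E<1$, then $Q'$ does not contain the transform of $E_0$, so (a) holds for the next model. This completes the induction, and it shows that the program ends with a model $W'$ on which $H'$ is nef over $S$.

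\smallskip
\emph{Step 4. Lifting.}
We use the notation of Step 3 for this last model. Write
\[
K_{\widetilde W}+T+\Theta=g^*(K_W+W_0+D_W-B),\qquad \Phi=\Theta+(\mu-1)\Xi+g^*C.
\]
All coefficients of $\Theta$ are less than $1$, and $T$ is not a component of $\Phi$. We may assume that all these divisors together have snc support. From $\pi^*L'=\mu H+C$ and \eqref{eq--H}, we obtain
\[
g^*\pi^*L'-\lfloor\Phi\rfloor-T\equiv_S K_{\widetilde W}+\{\Phi\}+g^*\bigl(A+\lambda(K_W+D_W)\bigr)+(\mu-1)h^*H'.
\]
By Kawamata--Viehweg vanishing, every section of $g^*\pi^*L'-\lfloor\Phi\rfloor$ on $T$ extends to $\widetilde W$. By (b),
\[
\dv_T(\sigma)=\mu h_T^*Q'+(\mu\Xi+g^*C)|_T\ge(\Phi-\Theta)|_T.
\]
The left side is integral, so it is at least $\lfloor\Phi\rfloor|_T$. Hence $\sigma$ extends to a rational section $\widetilde\sigma$ of $L'$ whose divisor on $\widetilde W$ is at least $\lfloor\Phi\rfloor$. Since $g_*\Phi\ge C$, its divisor on $W$ is at least $\lfloor C\rfloor$. By \eqref{eq--c}, we have $\widetilde\sigma\in H^0(X,L')(\beta)$.
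\end{proof}

\begin{proof}[Proof of Theorem \ref{thm--ext}]
Over a smooth affine curve, $H^0(X,L')(\beta)$ is a saturated submodule of $H^0(X,L')$. Its fiber at $s$ thus injects into $H^0(X_s,L'_s)(\beta)$, and this map is onto by Proposition \ref{prop--ext}. By restricting to curves, we see that $\dim H^0(X_s,L'_s)(\beta)$ is locally constant for any $S$.

Choose $W^\circ$ on which each $w_j$ is a divisor $E_j$. \'Etale locally on $S$, choose a section of $E_j\to S$ and relative coordinates along it, one of which defines $E_j$. The fibers of $E_j$ are irreducible, so the conditions $\beta$ say that certain Taylor coefficients vanish. These coefficients are regular linear forms on $f_*L'$. Their common kernel has locally constant dimension and $S$ is reduced, so it is a subbundle.
\end{proof}

\section{Automorphism groups and determinants in families}\label{sec--const}

\begin{setup}\label{setup}
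Let $\cM$ be as in Theorem \ref{thm--main} and connected. Let $\cM'\to\cM$ be a connected component of the stack of markings. By Noetherian induction, we can fix $I,a\in\Z_{>0}$ such that the following hold on every fiber.
\begin{itemize}
\item $I(K_X+D)$ is Cartier and base point free.
\item $aL$ is very ample, and each $\cO_X(aL-D_l)$ is globally generated.
\end{itemize}
We may also assume that $I(K+D)$ is Cartier on the universal family. For a positive multiple $N$ of $I$, put $L_N=aL+N(K_X+D)$ and $V_N=H^0(X,L_N)$. The second property then holds for $L_N$ as well.

A stratum $Z$ is \emph{horizontal} if it dominates the base of the Iitaka fibration of $K_X+D$. This means that $K_X+D$ has the same numerical dimension on $Z$ as on $X$. That is a condition on intersection numbers, so it does not depend on the point of $\cM'$. The cones of the horizontal strata form a subcomplex $\Sigma^h\subset\Sigma$. We call a condition $(w,b)$ \emph{horizontal} if $w\in\Sigma^h$.
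\end{setup}

The bound in Theorem \ref{thm--ext} depends on $\beta$. For horizontal conditions this dependence can be removed.

\begin{lem}\label{lem--uniform}
For all sufficiently large $N$, the following holds. If $\beta$ is any finite list consisting of horizontal conditions and of conditions $(\ord_{D_l},1)$, then $\dim V_N(\beta)$ is constant on $\cM'$.
\end{lem}

\begin{proof}
We begin with an algebraic fact. Let $R$ be a regular local ring containing a field $\mathbb{K}$, with a fixed regular system of parameters. Let $V\subset R$ be a finite dimensional $\mathbb{K}$-subspace. Then there are only finitely many subspaces $V\cap\mathfrak a$ with $\mathfrak a$ a monomial ideal.

Indeed, let $\mathfrak b$ be the smallest monomial ideal containing $V$. For each of its finitely many minimal generators $z^\nu$, let $\mathfrak b_\nu$ be generated by all monomials of $\mathfrak b$ except $z^\nu$. If $V\not\subset\mathfrak a$, then $\mathfrak a\cap\mathfrak b\subset\mathfrak b_\nu$ for some $\nu$. Hence $V\cap\mathfrak a=(V\cap\mathfrak b_\nu)\cap\mathfrak a$. Since $V\cap\mathfrak b_\nu\ne V$, the fact follows by induction on $\dim V$.

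Fix a point $x_0\in\cM'$, and let $\mathbb{K}$ be the function field of the base of its Iitaka fibration. Choose a section of $I(K_X+D)$ which vanishes identically on no stratum. Division by its powers embeds all $V_N$ in the finite dimensional $\mathbb{K}$-space $H^0(X_{\mathbb K},aL)$, and preserves the values of all $w\in\Sigma$. Apply the fact above at the generic points of the horizontal strata. We get a finite list $\beta_0$ of horizontal conditions with the following property. For each horizontal $(w,b)$, some $(w',b')\in\beta_0$ cuts out the same subspace of $V_N$ at $x_0$, for all $N$.

Fix two such conditions. For $N$ large, Theorem \ref{thm--ext} shows that the subspaces cut out by the first, by the second, and by both have constant dimension. So they coincide at every point of $\cM'$. The same then holds for all smaller $N$: multiply by a log pluricanonical section vanishing identically on no stratum.

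Thus, for all points and all $N$, we may assume that the horizontal conditions in $\beta$ belong to $\beta_0$. Then $|\beta|$ is bounded, and Theorem \ref{thm--ext} applies.
\end{proof}

\begin{prop}\label{prop--torus}
The group $\Aut^0(X,D,[L])$ is a torus whose dimension $d$ is constant on $\cM'$. For $N$ large, the weight spaces of $V_N$ form subbundles $V_\chi$, $\chi\in\Z^d$. Each of them is cut out by a fixed list of horizontal conditions.
\end{prop}

\begin{proof}
The group is linear. Consider a subgroup isomorphic to $\mathbb{G}_a$ or $\Gm$. By Rosenlicht's theorem there is an equivariant birational morphism $\phi\colon\PP^1\times Z\to X$, where $Z$ is a smooth variety with trivial action. Write $K_{\PP^1\times Z}+\Delta=\phi^*(K_X+D)$. The components of $\Delta$ dominating $Z$ are fixed sections, and their coefficients are at most $1$. On a general fiber $\ell\cong\PP^1$ we have $-2+\Delta\cdot\ell\ge0$, since $K_X+D$ is nef. This excludes $\mathbb{G}_a$, which has only one fixed section. Hence $\Aut^0(X,D,[L])$ is a torus.

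For $\Gm$, the same inequality shows that the two fixed sections define lc places $w^0,w^\infty$, and that $\phi^*(K_X+D)\cdot\ell=0$. So the Iitaka fibration contracts $\ell$, and both places are horizontal. The degree $e=\phi^*L_N\cdot\ell$ is independent of $N$. A section of $mL_N$ pulls back to a polynomial of degree at most $me$ in the coordinate of $\PP^1$. Therefore the weight spaces of $H^0(X,mL_N)$ are
\begin{equation}\label{eq--weight}
U_j=\{w^0\ge j,\ w^\infty\ge me-j\},\qquad 0\le j\le me,
\end{equation}
and moreover
\begin{equation}\label{eq--zero}
\{w^0\ge j+1,\ w^\infty\ge me-j\}=0.
\end{equation}

Choose $x_0\in\cM'$ where the torus has the largest dimension $d$, and identify that torus with $\Gm^d$. Its factors give data $(w_i^0,w_i^\infty,e_i)$ for $1\le i\le d$. Through the marking, these data make sense at every point $x\in\cM'$. Take $N\ge(2n+3)I(e_i+2)$ for all $i$. For every $m\ge1$, Theorem \ref{thm--ext} then applies to $mL_N$, with any list formed from the conditions in \eqref{eq--weight} and \eqref{eq--zero} and the conditions $(\ord_{D_l},1)$.

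It follows that \eqref{eq--zero} holds at $x$ for each $i$. So the spaces $U_j$ are linearly independent at $x$: in a relation among them, the term of smallest index would lie in \eqref{eq--zero}. Consequently the spaces
\[
R_{m,\chi}=\{\sigma\in H^0(X,mL_N)\mid w_i^0(\sigma)\ge\chi_i,\ w_i^\infty(\sigma)\ge me_i-\chi_i\text{ for all }i\},
\]
where $0\le\chi_i\le me_i$, are linearly independent. They have the same dimensions as at $x_0$, so they span $H^0(X,mL_N)$. They clearly satisfy $R_{m,\chi}R_{m',\chi'}\subset R_{m+m',\chi+\chi'}$. Thus they define a grading of the section ring. The same dimension count shows that the ideal of each $D_l$ is homogeneous.

We obtain an action of $\Gm^d$ on $(X,D,L_N)$ at $x$. It is faithful on $X$, because $V_N$ has the same weights as at $x_0$. It preserves $[aL]$, and hence $[L]$ by connectedness. By maximality of $d$, it is the whole of $\Aut^0(X,D,[L])$. Finally, put $V_\chi=R_{1,\chi}$.
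\end{proof}

From now on we fix $N$ as in Lemma \ref{lem--uniform} and Proposition \ref{prop--torus}, with $N\ge2(2n+3)I$. We write
\[
V=V_N,\qquad r=\dim V,\qquad V^{(l)}=V(\ord_{D_l},1).
\]
These are vector bundles on $\cM'$. For a subspace $V'\subset V$ with basis $\sigma_1,\dots,\sigma_\rho$, put
\[
{\det}_{V'}(x_1,\dots,x_\rho)=\det(\sigma_i(x_j))\in H^0(X^\rho,L_N^{\boxtimes\rho}).
\]
This section is nonzero. It depends only on the element $\sigma_1\wedge\dots\wedge\sigma_\rho$ of $\det V'$.

\begin{lem}\label{lem--det}
Let $V'$ be one of $V$, $V^{(l)}$, $V_\chi$, and let $\rho>0$ be its rank. For every integral point $w=(w_1,\dots,w_\rho)\in(\Sigma^h)^\rho$, the number $w(\det_{V'})$ is constant on $\cM'$.
\end{lem}

\begin{proof}
Put $F_j^{>t}=\{\sigma\in V'\mid w_j(\sigma)>t\}$. On $V'^{\otimes\rho}$, the valuation $w$ induces the tensor product of these filtrations, because tensor products of linearly independent initial forms are linearly independent. Hence $w(\det_{V'})$ is the least value of $\sum t_j$ for which $\det_{V'}$ has nonzero image in $\bigotimes_jV'/F_j^{>t_j}$.

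This image is nonzero if and only if there are linearly independent linear forms $\varphi_j$ on $V'$ with $\varphi_j(F_j^{>t_j})=0$. Rado's theorem \cite{Rado} says that one can choose linearly independent vectors, one from each of several given subspaces, if and only if any $c$ of the subspaces span a space of dimension at least $c$. So the criterion is
\[
\operatorname{codim}_{V'}\bigcap_{j\in J}F_j^{>t_j}\ge|J|\qquad\text{for all }J\subset\{1,\dots,\rho\}.
\]
These codimensions are constant by Lemma \ref{lem--uniform}.
\end{proof}

\section{The stable pair attached to a polarized good minimal model}\label{sec--stable}

\subsection{The divisor $\Gamma$}
The torus acts faithfully on $X\subset\PP(V^\vee)$. So there are affinely independent weights $\chi_0,\dots,\chi_d$ with $r_i:=\dim V_{\chi_i}>0$. Let
\[
\cM^\sharp\longrightarrow\cM'
\]
be the $\Gm^{d+1}$-torsor of trivializations of the line bundles $\det V_{\chi_i}$. It is connected, reduced and of finite type.

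Every fiber $X\subset\PP(V^\vee)$ is cut out set-theoretically by forms of degree $\nu=(L_N^n)$. Choose $q$ divisible by all $r_i$, with $q-r-1\ge\dim\operatorname{Sym}^\nu V$. Let $(Y,D_Y)$ be the $q$-th power of $(X,D)$, and write its points as $(x_1,\dots,x_q)$.

\begin{de}
A \emph{circuit} on a variety is a tuple of nonzero rational sections of one line bundle whose sum is zero, and which satisfy no other linear relation up to scalars. We consider circuits up to a common factor.
\end{de}

We use two kinds of circuits on $Y$.

\smallskip
(A) Let $V'$ be one of $V,V^{(1)},\dots,V^{(k)}$, and let $J\subset\{r+2,\dots,q\}$ have $\dim V'-1$ elements. Put $\sigma_{V',J}=\det_{V'}(\,\cdot\,,x_J)$ and
\[
u_j=(-1)^j{\det}_V(x_1,\dots,\widehat{x_j},\dots,x_{r+1})\,\sigma_{V',J}(x_j),\qquad 1\le j\le r+1.
\]
For fixed $x_J$ we have $\sigma_{V',J}\in V$, so $\sum u_j=0$ by Cramer's rule. There is no relation omitting an index $j_0$. Indeed, fix all points except $x_{j_0}$ in general position. As functions of $x_{j_0}$, the $u_j$ with $j\ne j_0$ then form a basis of $V$. Thus $(u_j)_j$ is a circuit.

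\smallskip
(B) Divide $\{1,\dots,q\}$ into consecutive blocks of size $r_i$. Let $p_i\in H^0(Y,L_N^{\boxtimes q})$ be the product of the sections $\det_{V_{\chi_i}}$ over these blocks, normalized by the given trivialization. It has weight $q\chi_i$ for the diagonal torus action. So $(p_0,\,p_i-p_0,\,-p_i)$ is a circuit for $1\le i\le d$.

\smallskip
Let $\Gamma$ be the sum of $\dv(p_0)$ and the divisors of all entries of these circuits. It is a relative effective Cartier divisor over $\cM^\sharp$. It is ample, since $\dv(p_0)$ is ample and the other summands are nef. The horizontal part of the cone complex $\Sigma^q$ of $Y$ is $(\Sigma^h)^q$.

\begin{lem}\label{lem--trop}
For every integral point $w\in(\Sigma^h)^q$, the number $w(\Gamma)$ is constant on $\cM^\sharp$.
\end{lem}

\begin{proof}
Lemma \ref{lem--det} deals with the $u_j$ and the $p_i$. The valuation $w$ is invariant under the torus, and $p_i$ and $p_0$ have different weights. Hence $w(p_i-p_0)=\min\{w(p_i),w(p_0)\}$.
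\end{proof}

Put $U=Y\setminus(D_Y\cup\Gamma)$. Each of our circuits maps $U$ to the open torus of a projective space. Together they give a morphism $\Psi\colon U\to\mathbb{T}$, where the torus $\mathbb T$ is the same for all points of $\cM^\sharp$. Let $\Omega\subset\mathbb{T}$ be the closure of $\Psi(U)$.

\begin{prop}\label{prop--recon}
The following hold.
\begin{enumerate}
\item If two points of $\cM^\sharp$ give the same subvariety $\Omega$, their triples $(X,D,L_N)$ are isomorphic.
\item $\Psi$ is generically finite.
\item The smooth locus of $U$ is of log general type.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y=(x_1,\dots,x_q)$ be general. The points $x_1,\dots,x_{r+1}$ have lifts $\widetilde x_j\in V^\vee$ with sum zero, unique up to a common scalar. The map $\sigma\mapsto(\sigma(\widetilde x_j))_j$ identifies $V$, up to a scalar, with the fixed space $\{\sum t_j=0\}\subset\C^{r+1}$. Under this identification, the value at $y$ of the circuit for $(V',J)$ is the line spanned by $\sigma_{V',J}$.

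For $V'=V$, the section $\sigma_{V,J}$ defines the hyperplane through the points $x_J$. Intersections of these hyperplanes recover $x_{r+2},\dots,x_q$. By the choice of $q$, a form of degree $\nu$ vanishes at these points if and only if it vanishes on $X$. So we recover $X$. For $V'=V^{(l)}$, the sections $\sigma_{V',J}$ span $V^{(l)}$, whose common zero set on $X$ is $D_l$.

Thus each $U$ has a dense open subset $U'$ with the following property. If $y_1\in U'_1$ and $y_2\in U'_2$ have the same image in $\mathbb T$, then there is an isomorphism of the corresponding triples $(X,D,L_N)$ which sends $y_1$ to $y_2$. This proves (1), since each $\Psi(U')$ contains a dense open subset of $\Omega$.

It also shows that a fiber of $\Psi|_{U'}$ lies in one orbit of $\Aut(X,D,[L_N])$. The identity component of this group is $\Gm^d$. It rescales the functions $p_i/p_0$ by the linearly independent characters $q(\chi_i-\chi_0)$. So the fiber is finite, which proves (2).

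For (3), we use the theorem that a closed subvariety of a torus is of log general type if its stabilizer is finite \cite{Iitaka,Abr}. Consider the projection of $\Omega$ to the factor of $\mathbb T$ given by one circuit. Its linear span is the hyperplane $\sum t_j=0$. No nontrivial element of the open torus of a projective space preserves that hyperplane. Hence $\Omega$ has trivial stabilizer. Now (3) follows from (2), because the log Kodaira dimension does not decrease under generically finite covers.
\end{proof}

\subsection{The stable family}
The function $w\mapsto w(\Gamma)$ on $(\Sigma^h)^q$ is rational piecewise linear, and by Lemma \ref{lem--trop} it is the same for all fibers. Choose an admissible subdivision of $\Sigma^q$ such that this function is linear on each cone in $(\Sigma^h)^q$. After a barycentric subdivision, a cone lies in $(\Sigma^h)^q$ whenever all its rays do.

Let $\pi\colon W\to Y$ be a corresponding model as in Lemma \ref{lem--model}, over a smooth affine variety mapping to $\cM^\sharp$. Let $F$ be the sum of the non-horizontal components of $D_W$, and put
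\[
\Gamma'=\pi^*\Gamma-\sum_{E\text{ horizontal}}w_E(\Gamma)E\ge0,\qquad
\Theta=D_W-\eta F+\varepsilon\Gamma'
\]
for rational numbers $\eta,\varepsilon\in(0,\frac12]$. These divisors also make sense on $W^\circ$ over any reduced base. We have
\[
K_W+\Theta=\pi^*(K_Y+D_Y+\varepsilon\Gamma)-\sum\gamma_EE,
\]
where $\gamma_E=\varepsilon w_E(\Gamma)$ for horizontal $E$, and $\gamma_E=\eta$ otherwise. So on a fiber, and for $m$ sufficiently divisible, the sections of $m(K_W+\Theta)$ form the space
\[
\mathcal R_m=\{\sigma\in H^0(Y,m(K_Y+D_Y+\varepsilon\Gamma))\mid w_E(\sigma)\ge m\gamma_E\text{ for all }E\}.
\]
This space does not depend on the choice of $W$.

\begin{prop}\label{prop--stable}
There are $\eta$, $\varepsilon$ and $m$ such that the spaces $\mathcal R_{jm}$ form vector bundles on $\cM^\sharp$ and
\[
Y^c=\Proj\bigoplus_{j\ge0}\mathcal R_{jm}
\]
underlies a stable family $(Y^c,\Theta^c)\to\cM^\sharp$. Moreover, an open subset of $(W^\circ,\Theta)$ is identified with an open subset of $(Y^c,\Theta^c)$ whose complement has codimension at least two in every fiber.
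\end{prop}

\begin{proof}
Let $S\to\cM^\sharp$ be a smooth atlas. It is reduced.

\smallskip
\emph{Step 1. Local freeness.}
Take $\eta$ and $\varepsilon$ so small that $2(2nq+3)I\gamma_E\le1$ for all $E$. Then $m\ge(2nq+3)I(m\gamma_E+1)$ for $m$ large. Apply Theorem \ref{thm--ext} to $(Y,D_Y)$, with the ample line bundle $\cO_Y(m\varepsilon\Gamma)$ and with $N=m$. We see that $\mathcal R_m$ is a vector bundle for all sufficiently large and divisible $m$. Its rank is constant on $\cM^\sharp$.

\smallskip
\emph{Step 2. Bigness.}
By Step 1, it suffices to make $K_W+\Theta$ big on one fiber. The divisor $K_W+D_W$ is the pullback of an ample divisor on the base of its Iitaka fibration, and $F$ does not dominate that base. So we can fix $\eta$ so small that $K_W+D_W-2\eta F$ is $\Q$-linearly equivalent to an effective divisor. We have $D_W+\Gamma'\ge(D_W+\pi^*\Gamma)_{\mathrm{red}}$, and $D_W$ contains all $\pi$-exceptional divisors. Hence $K_W+D_W+\Gamma'$ is big by Proposition \ref{prop--recon} (3). It follows that
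\[
K_W+\Theta=\varepsilon(K_W+D_W+\Gamma')+\tfrac12(K_W+D_W-2\eta F)+(\tfrac12-\varepsilon)(K_W+D_W)
\]
is big for every $0<\varepsilon\le\frac12$.

\smallskip
\emph{Step 3. Log canonicity and finite generation.}
Let $S_1\subset S$ be a smooth affine locally closed subvariety, with a model $W$ over it. By the choice of the subdivision, the lc centers of the dlt pair $(W,D_W-\eta F)$ correspond to cones in $(\Sigma^h)^q$. The function $w\mapsto w(\Gamma')$ vanishes on these cones, so $\Gamma'$ contains none of these centers. Hence $(W,\Theta)$ is lc for small $\varepsilon$. After shrinking $S_1$, the fibers $W_s$ are normal, the pairs $(W_s,\Theta_s)$ are lc, and $W_s\setminus W_s^\circ$ has codimension at least two. Log canonicity persists when $\varepsilon$ decreases. By Noetherian induction, finitely many such $S_1$ cover $S$. Fix one $\varepsilon$ that works for all of them.

Over each $S_1$ we can write
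\[
K_W+\Theta=K_W+\Bigl(D_W-\sum\gamma_EE-\varepsilon\delta G\Bigr)+\varepsilon(\pi^*\Gamma+\delta G).
\]
For small $\delta>0$, the middle term is a klt boundary, and the last term is semiample and big by Lemma \ref{lem--model} (2). So the section ring is finitely generated over $S_1$ by \cite{BCHM}. Its graded pieces are the restrictions of the bundles $\mathcal R_m$. Consequently there is one $m$ such that all fibers of $\bigoplus_j\mathcal R_{jm}$ are generated in degree one. By Nakayama's lemma, the algebra itself is generated in degree one. Thus $Y^c\to S$ is flat and projective, and $Y^c_s$ is the log canonical model of $(W_s,\Theta_s)$.

\smallskip
\emph{Step 4. The boundary.}
Over $S$, the bundle $\mathcal R_m$ gives sections of $m(K_{W^\circ/S}+\Theta)$. Let $W^{\circ\circ}\subset W^\circ$ be the open set where they generate and where the resulting map to $Y^c$ is quasi-finite. On each fiber this map is an open immersion by Zariski's main theorem. It is therefore an open immersion, by the fiberwise criterion for flatness. Its image contains all codimension one points of all fibers, because the map to a log canonical model is a birational contraction.

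On this image, $m\Theta$ is a relative effective Cartier divisor and $\cO_{Y^c}(1)\cong\cO(m(K_{Y^c/S}+\Theta))$. Let $m\Theta^c$ be the closure of $m\Theta$. It is a relative Mumford divisor. The fibers are normal, so the isomorphism extends and shows that $m(K_{Y^c/S}+\Theta^c)$ is Cartier and relatively ample. The fibers are lc by Step 3. Hence the family is stable.

Once the subdivision and $\eta,\varepsilon,m$ are fixed, the construction involves no choices and commutes with reduced base change. So it descends to $\cM^\sharp$.
\end{proof}

\section{Separatedness and quasi-projectivity}\label{sec--proof}

\begin{prop}\label{prop--sep}
$\cM^\sharp$ is a separated Deligne--Mumford stack.
\end{prop}

\begin{proof}
The diagonal is affine and of finite type, and we are in characteristic zero. So it suffices to prove that the diagonal is proper. This can be tested on smooth curves. Let $(X,D,L)$ and $(X',D',L')$ be objects of $\cM^\sharp$ over a smooth pointed curve $0\in S$, with an isomorphism over $S\setminus\{0\}$. We show that it extends.

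By Theorem \ref{thm--ksba}, the induced isomorphism of the stable families extends over $0$. By the last assertion of Proposition \ref{prop--stable}, the divisors $Y_0$ and $Y^c_0$ define the same valuation, and likewise for $Y'$. Hence $\ord_{Y_0}=\ord_{Y'_0}$ on the common function field of $Y$ and $Y'$. Restricting along the first projection gives $\ord_{X_0}=\ord_{X'_0}$.

Thus $X\dashrightarrow X'$ is an isomorphism in codimension one. It identifies $L'$ with $L(cX_0)$ for some $c\in\Z$. Both are relatively ample, so it is an isomorphism, and it preserves the boundaries and the markings. The induced map of the line bundles $\det V_{\chi_0}$ has a zero or pole of order $a|c|r_0$ at $0$. It respects the trivializations, so $c=0$. Therefore the isomorphism extends in $\cM^\sharp$.
\end{proof}

By \cite{KeM}, the stack $\cM^\sharp$ has a coarse moduli space $M'$, which is a reduced separated algebraic space of finite type.

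\begin{lem}\label{lem--coarse}
$M'$ is a coarse moduli space of $\cM'$.
\end{lem}

\begin{proof}
The identity component of a stabilizer of $\cM'$ is a torus of dimension $d+1$, the extra dimension coming from scalars on $L$. It acts on the lines $\det V_{\chi_i}$ by linearly independent characters, because the $\chi_i$ are affinely independent. So it permutes the trivializations transitively. Hence $\cM^\sharp\to\cM'$ is bijective on isomorphism classes.

It follows that the structure group $\Gm^{d+1}$ fixes every point of $M'$. As $M'$ is reduced and separated, it acts trivially. So $\cM^\sharp\to M'$ descends to $\cM'=[\cM^\sharp/\Gm^{d+1}]$. The universal property for $\cM'$ follows from that for $\cM^\sharp$.
\end{proof}

\begin{prop}\label{prop--qf}
The morphism $M'\to M^{\mathrm{KSBA}}$ defined by Proposition \ref{prop--stable} is quasi-finite.
\end{prop}

\begin{proof}
Since $\C$ is uncountable, it suffices to show that the fibers are countable. Fix a stable pair $(Y^c,\Theta^c)$ in the image, and put $U^c=Y^c\setminus\Supp\Theta^c$. Consider a point of $M'$ above it.

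The support of $\Theta$ contains $D_W$ and $\pi^*\Gamma$, and every prime divisor of $Y^c$ is a divisor on $W$. So the circuits (A) and (B) become circuits on $U^c$ in which all ratios of entries are units. The group $\cO(U^c)^\times/\C^\times$ is finitely generated. A circuit is determined by the classes of its ratios in this group: if $(t_j)$ and $(\lambda_jt_j)$ are both circuits, with $\lambda_j\in\C^\times$, then all $\lambda_j$ are equal. Hence there are only countably many possibilities for $\Psi\colon U^c\to\mathbb T$, and so for $\Omega$.

By Proposition \ref{prop--recon} (1), there are countably many possibilities for $(X,D,L_N)$. Each arises from finitely many $L$ and carries finitely many markings. We conclude by Lemma \ref{lem--coarse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm--core}]
Combine Propositions \ref{prop--stable}, \ref{prop--sep} and \ref{prop--qf} with Lemma \ref{lem--coarse}. The morphism $M'\to M^{\mathrm{KSBA}}$ is separated and quasi-finite, so it is quasi-affine by Zariski's main theorem. By Theorem \ref{thm--ksba}, $M'$ is a quasi-projective scheme and the pullback of the CM line bundle is ample.
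\end{proof}

\begin{proof}[Proof of Theorem \ref{thm--main}]
We may assume that $\cM$ is connected. Part (1) is Proposition \ref{prop--torus}. The finite Galois group of $\cM'\to\cM$ acts on the quasi-projective scheme $M'$. The quotient is quasi-projective, and it is a coarse moduli space of $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm--snc}]
By Matsusaka's big theorem \cite{Mat}, the polarized snc pairs with the given Hilbert polynomials form an algebraic stack of finite type. By Theorem \ref{thm--main}, it remains to see that semiampleness of $K_X+D$ is an open condition on it.

Consider a log smooth family over a smooth variety, with $K_X+D$ semiample on one fiber. By \cite[Theorem 1.2]{HMX18}, every fiber has a good minimal model. On a very general fiber $K_X+D$ is nef, and hence semiample. So it is semiample over a dense open subset of the base. Apply this to resolutions of the irreducible closed subsets of an atlas. The semiample locus contains a dense open subset of every irreducible closed set that it meets, so it is open.
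\end{proof}

\section{Examples}\label{sec--ex}

\begin{ex}[The CM line bundle is not ample]\label{ex--cm}
Let $C\subset\PP^2$ be a smooth cubic. Let $X$ be the blow-up of $\PP^2\times C$ along the diagonal of $C\times C$, and let $D$ be the strict transform of $C\times C$. Then $(X,D)\to C$ is a log smooth family with $K_{X/C}+D\sim0$. Its moduli map is nonconstant, because $\Aut(\PP^2,C)$ is finite. For any relative polarization $L$, the degree of the log CM line bundle is a multiple of
\[
3(K_{X/C}+D)\cdot L^2-2\,\frac{(K_{X_c}+D_c)\cdot L_c}{L_c^2}\,L^3=0.
\]
So the ample line bundle of \cite{Hat} has no direct analogue when $D\neq0$.
\end{ex}

\begin{ex}[Nefness is necessary]\label{ex--nonnef}
Let $Z$ be the blow-up of $\PP^1\times\PP^1$, with coordinates $(z,y)$, at the point $(0,1)$. Let $D$ be the strict transform of the toric boundary, so that $K_Z+D\sim0$. In the coordinates $u=z$ and $v=(y-1)/z$, we have $Z\setminus D=\{uv\ne-1\}\subset\mathbb{A}^2$. The group $\Gm$ acts on $(Z,D)$ by $t\cdot(u,v)=(tu,t^{-1}v)$.

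Form two log smooth families near $t=0$ by blowing up the points $(1,t)$ and $(t,1)$ of $Z\setminus D$, respectively. Polarize both by $cL_Z-E$, where $L_Z$ is ample on $Z$, $E$ is the new exceptional curve and $c\gg0$. The log canonical divisor is $E$, so the log Kodaira dimension is zero. The two families are isomorphic over $t\ne0$.

Their central fibers are not isomorphic as labelled pairs. An isomorphism would preserve $E$, so it would descend to an automorphism of $Z$ preserving each component of $D$. Such an automorphism preserves the fibration $y$. It also preserves each component of the unique reducible fiber, because the two components meet different components of $D$. But $(1,0)$ and $(0,1)$ lie on different components of that fiber. So limits are not unique.
\end{ex}

\begin{ex}[Log canonical singularities are not enough]\label{ex--lc}
Let $C\subset\PP^2$ be a smooth cubic. The triple $(\PP^2,C,\cO(3))$ degenerates isotrivially to the projective cone over $(C,\cO_C(3))$, with the section at infinity as boundary. The limit is an lc pair with irreducible boundary and trivial log canonical divisor, but it is not dlt. A stack containing this degeneration has no coarse moduli space.
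\end{ex}

\end{document}
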